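\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Scattered classes of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwon and Oum proved that a class of graphs closed under taking vertex-minors is rank $k$-scattered if and only if, for each connected graph $H$ on $k+1$ vertices, it omits some disjoint union of copies of $H$. We give a short proof that needs no induction on $k$ and whose only external tool is one application of Ramsey's theorem. For fixed $k$, the resulting bound is doubly exponential in the number of copies. We also give short proofs of their three characterizations for classes closed under taking subgraphs.
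\end{abstract}

\section{Introduction}

We consider finite simple graphs, and $nH$ stands for the graph formed by $n$ disjoint copies of a graph $H$.

Kwon and Oum~\cite{KO} asked when a graph can be broken into small pieces so that every union of pieces is only loosely connected to the rest. For a finite set $X$ and a function $f:2^X\to\mathbb Z$, the \emph{$k$-brittleness} of $f$ is the least $\ell$ for which $X$ has a partition into parts of size at most $k$ such that $f(Y)\le \ell$ for every union $Y$ of parts. They studied four functions associated with a graph $G$.
\begin{itemize}
\item If $Y\subseteq V(G)$, then the \emph{cut-rank} $\rho_G(Y)$ is the rank, over the binary field, of the $Y\times(V(G)\setminus Y)$ submatrix of the adjacency matrix.
\item If $Y\subseteq E(G)$, then $\kappa_G(Y)$ counts the vertices that meet both $Y$ and $E(G)\setminus Y$.
\item If $Y\subseteq V(G)$, then $\eta_G(Y)$ counts the edges with exactly one end in $Y$, and $\nu_G(Y)$ is the largest size of a matching of such edges.
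\end{itemize}
The $k$-brittleness of $\rho_G$ is the \emph{rank $k$-brittleness} $\beta_k^\rho(G)$, and a class on which it is bounded is \emph{rank $k$-scattered}. For $\kappa$, $\eta$, and $\nu$, the word ``rank'' is replaced by ``vertex'', ``edge'', and ``matching'', respectively.

A \emph{vertex-minor ideal} is a class of graphs closed under isomorphism and under taking vertex-minors, which are defined in Section~\ref{sec:prelim}. Our purpose is to give a short proof of the main theorem of~\cite{KO}.

\begin{theorem}[Kwon and Oum~{\cite[Theorem 1.4]{KO}}]\label{thm:rank}
For each integer $k\ge1$, a vertex-minor ideal $\cC$ is rank $k$-scattered if and only if for each connected graph $H$ on $k+1$ vertices there is $n\ge1$ with $nH\notin\cC$.
\end{theorem}

We also prove the three companion results. They concern \emph{subgraph ideals}, the classes closed under isomorphism and under taking subgraphs. If $A\subsetneq V(H)$ is independent in $H$, then $nH/A$ is the union of $n$ copies of $H$ that share each vertex of $A$ and are otherwise disjoint.

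\begin{theorem}[Kwon and Oum~{\cite[Theorem 1.1]{KO}}]\label{thm:vertex}
For each integer $k\ge1$, a subgraph ideal $\cC$ is vertex $k$-scattered if and only if for each connected graph $H$ with $k+1$ edges and each independent set $A\subsetneq V(H)$ with $H-A$ connected, there is $n\ge1$ with $nH/A\notin\cC$.
\end{theorem}

\begin{theorem}[Kwon and Oum~{\cite[Theorems 1.2 and 1.3]{KO}}]\label{thm:edge}
For each integer $k\ge1$, a subgraph ideal $\cC$ is matching $k$-scattered if and only if for each tree $T$ on $k+1$ vertices there is $n\ge 1$ with $nT\notin\cC$. It is edge $k$-scattered if and only if it satisfies this condition and also omits some star.
\end{theorem}

Theorem~\ref{thm:rank} served as a starting point for the grid theorem for vertex-minors of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}. Choi and Oum~\cite{CO} recently used the grid theorem to show that excluding a forest as a vertex-minor bounds the linear rank-width.

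The proof of Theorem~\ref{thm:rank} in \cite[Section 6]{KO} is by induction on $k$. It takes many copies of a connected graph on $k$ vertices and enlarges them by one vertex. When their union has large cut-rank, it goes through the outcomes of a theorem of Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}. When the cut-rank is small, it uses a second induction and an extremal choice among locally equivalent graphs. The bound obtained is a tower whose height grows with $k$.

We instead find one suitable induced subgraph before performing any local complementation. The key is Lemma~\ref{lem:robust}. It says that, for every small set $S$ in a graph of large rank $k$-brittleness, some $O(k^2)$ vertices outside $S$ keep a component on more than $k$ vertices however we complement within and between the classes defined by neighborhoods in $S$. We choose such sets one after another, taking $S$ to be the union of the earlier ones. Their size does not depend on $S$, so Ramsey's theorem makes the edges between them uniform. Gaussian elimination then removes those edges, unless they contain a half graph, in which case we find disjoint stars.

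Several ingredients come from earlier work. Flips defined by neighborhoods in a set are standard in the study of monadically stable classes, see Gajarsk\'y et al.~\cite{Flipper}, and our sequence of sets imitates the construction of indiscernible sequences in model theory. Choosing a flip by majority resembles the sparsification used for speeds of hereditary classes~\cite{BBW,ACFL}. The closest precedent for the overall plan concerns rank-depth. M\"ahlmann~\cite{Mahlmann} showed that large rank-depth forces an induced flipped half graph or flipped union of paths, and Ahn, Hendrey, Kwon, and Oum~\cite{AHKO} simplified the latter by pivoting in spare paths. Lemma~\ref{lem:symmetric} is a vertex-minor version of their technique; see also~\cite{BKO,EP} for the interplay of flips and vertex-minors. Lemma~\ref{lem:asymmetric} is a variant of the fact that half graphs have long paths as vertex-minors~\cite{KO14,KO}. The easy directions of the three theorems, and the packing argument in Section~\ref{sec:edge}, follow~\cite{KO}. None of these results is assumed below.

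Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:rank} proves Theorem~\ref{thm:rank}. Sections~\ref{sec:vertex} and~\ref{sec:edge}, which are not needed for that proof, treat Theorems~\ref{thm:vertex} and~\ref{thm:edge}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a fixed positive integer and $[m]=\{1,\ldots,m\}$. All matrices are over the binary field, and $G(x,y)$ denotes the $(x,y)$-entry of the adjacency matrix of $G$. The subgraph induced by $X$ is $G[X]$. Note that a graph with a component on more than $k$ vertices has a connected induced subgraph on exactly $k+1$ vertices.

Ramsey's theorem states that for $m\ge1$ and $c\ge2$ there is an integer $N=R(m;c)\le c^{cm}$ such that, whenever the pairs from $[N]$ are colored with $c$ colors, some $m$-element set has all its pairs of the same color.

\paragraph{Vertex-minors}
The \emph{local complementation} at a vertex $u$ complements the subgraph induced by the neighbors of $u$. A \emph{vertex-minor} of $G$ is a graph obtained by a sequence of local complementations and vertex deletions. For distinct $x,y\ne u$, the local complementation at $u$ adds
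\begin{equation}\label{eq:local}
G(u,x)G(u,y)
\end{equation}
to $G(x,y)$. To \emph{pivot} an edge $uv$ is to apply local complementations at $u$, $v$, $u$ in turn. For distinct $x,y\notin\{u,v\}$, this adds
\begin{equation}\label{eq:pivot}
G(u,x)G(v,y)+G(v,x)G(u,y)
\end{equation}
to $G(x,y)$. Indeed, with $p_x=G(u,x)$ and $q_x=G(v,x)$, the three steps add $p_xp_y$, $(p_x+q_x)(p_y+q_y)$, and $q_xq_y$.

\paragraph{Graph operations}
Let $H$ be a graph and let $B$ be a $V(H)\times V(H)$ matrix, whose diagonal need not be zero. Write $x_i$ for the copy of a vertex $x$ in the $i$-th copy of $H$ in $mH$. The graph $\Gamma_m(H,B)$ is obtained from $mH$ by adding the edge $x_iy_j$ whenever $i<j$ and $B(x,y)=1$.

If $B$ is symmetric, then $H+B$ is the graph on $V(H)$ in which distinct vertices $x$ and $y$ are adjacent if and only if $H(x,y)+B(x,y)=1$.

\section{Rank $k$-scattered vertex-minor ideals}\label{sec:rank}

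This section proves Theorem~\ref{thm:rank}. The forward direction rests on the averaging argument of~\cite{KO}, which applies to three of the parameters at once.

\begin{lemma}\label{lem:lower}
If $H$ is a connected graph on $k+1$ vertices, then the rank, matching, and edge $k$-brittleness of $nH$ are all at least $n/2$.
\end{lemma}
\begin{proof}
Given a partition of $V(nH)$ into parts of size at most $k$, select in each copy of $H$ an edge whose ends lie in different parts. A uniformly random union of parts contains exactly one end of such an edge with probability $1/2$. So some union does this for at least $n/2$ selected edges. These edges lie in different components, so they form a matching and give an identity submatrix across the cut.
\end{proof}

For the converse, we first show that $\Gamma_m(H,B)$ has a large disjoint union as a vertex-minor. There are two cases, according to whether $B$ is symmetric.

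\begin{lemma}\label{lem:symmetric}
If $B$ is symmetric with at most $r$ nonzero rows and $m\ge n+r$, then $\Gamma_m(H,B)$ has a vertex-minor isomorphic to $n(H+B)$.
\end{lemma}
\begin{proof}
We use induction on $r$. If $B=0$, then $\Gamma_m(H,B)=mH$ and we are done. Otherwise we perform one of two operations.
\begin{itemize}
\item If $B(a,a)=1$ for some $a$, then apply the local complementation at $a_1$. Let $J=\{a\}$ and $C(x,y)=B(a,x)B(a,y)$.
\item If $B$ has zero diagonal, then choose $a,b$ with $B(a,b)=1$ and pivot $a_1b_2$. Let $J=\{a,b\}$ and $C(x,y)=B(a,x)B(b,y)+B(b,x)B(a,y)$.
\end{itemize}
Now delete the first $\abs J$ copies of $H$. By \eqref{eq:local} and \eqref{eq:pivot}, we have added $C(x,y)$ to the adjacency of all distinct remaining vertices $x_i$ and $y_j$. So the resulting graph is $\Gamma_{m-\abs J}(H+C,B+C)$.

The matrix $C$ is symmetric. It agrees with $B$ on every zero row of $B$, and also on the rows indexed by $J$, which are nonzero. Hence $B+C$ has at most $r-\abs J$ nonzero rows. As $(H+C)+(B+C)=H+B$, the induction hypothesis finishes the proof.
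\end{proof}

\begin{lemma}\label{lem:asymmetric}
If $B$ is not symmetric and $m\ge(k+3)n$, then $\Gamma_m(H,B)$ has a vertex-minor isomorphic to $nK_{1,k}$.
\end{lemma}
\begin{proof}
Choose $a,b$ with $B(a,b)=1$ and $B(b,a)=0$. For a word $w$ in the letters $a$ and $b$, let $D(w)$ be the graph on the positions of $w$ whose edges join each $a$ to every later $b$. Thus $D(ab^k)=K_{1,k}$.

Let $w=(ab^k\,ab)^{n-1}ab^k$. The word $bwa$ has length $(k+3)n$. For each of its positions $i$, keep the vertex $a_i$ or $b_i$ according to the $i$-th letter, and delete all other vertices of $\Gamma_m(H,B)$. An $a$ and a $b$ are adjacent exactly when the $a$ comes first, and the vertices of each letter form a clique or an independent set. The first vertex is adjacent to no $a$, and the last to no $b$. So applying local complementations at these two vertices and deleting them leaves $D(w)$.

For any words $p$ and $q$, consider pivoting the edge given by the middle $ab$ in $D(p\,ab\,q)$ and deleting its ends. By \eqref{eq:pivot}, the pairs that change are those consisting of an $a$ in $p$ and a $b$ in $q$. These are exactly the edges between $p$ and $q$, so we obtain the disjoint union of $D(p)$ and $D(q)$. Doing this $n-1$ times turns $D(w)$ into $nD(ab^k)$.
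\end{proof}

To use Lemma~\ref{lem:symmetric}, we need $H+B$ to have a large component. The following notion will ensure this without our knowing $B$ in advance.

Let $S\subseteq V(G)$. Two vertices of $V(G)\setminus S$ lie in the same \emph{$S$-class} if they have the same neighbors in $S$. For $X\subseteq V(G)\setminus S$, an \emph{$S$-flip} of $G[X]$ is a graph $G[X]+B$, where $B$ is a symmetric $X\times X$ matrix such that $B(x,y)$ depends only on the $S$-classes of $x$ and $y$. We call $X$ \emph{$S$-robust} if every $S$-flip of $G[X]$ has a component with more than $k$ vertices. Adding vertices of $V(G)\setminus S$ to an $S$-robust set keeps it $S$-robust.

\begin{lemma}\label{lem:robust}
Let $t=(k+1)(2k+1)$ and $S\subseteq V(G)$. If $\beta_k^\rho(G)>\abs S+t2^{\abs S}$, then $G$ has an $S$-robust set of size $t$.
\end{lemma}
\begin{proof}
Call an $S$-class \emph{large} if it has at least $2k$ vertices, and let $U$ be the union of the large classes. In each large class $P$, fix a subset $R_P$ of size $2k$.

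We define a symmetric $U\times U$ matrix $B$ by treating each unordered pair of large classes $P,Q$ once, allowing $P=Q$. Pick $v\in R_P$. Since $\abs{R_Q\setminus\{v\}}\ge 2k-1$, there is $\varepsilon\in\{0,1\}$ such that
\begin{equation}\label{eq:majority}
G(v,z)=\varepsilon\quad\text{for at least $k$ vertices } z\in R_Q\setminus\{v\}.
\end{equation}
Let $B$ take the value $\varepsilon$ on $P\times Q$ and on $Q\times P$.

Suppose that all components of $G[U]+B$ have at most $k$ vertices. Partition $V(G)$ into these components and singletons, and let $Y$ be a union of parts. On $(U\cap Y)\times(U\setminus Y)$ the adjacency matrix of $G$ agrees with $B$, so the rank of this submatrix is at most the number of large classes. Each vertex outside $U$ adds one row or one column, and each class that is not large has at most $2k-1$ vertices. There are at most $2^{\abs S}$ classes, so $\rho_G(Y)\le\abs S+(2k-1)2^{\abs S}$. This holds for all $Y$, contrary to the hypothesis.

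Hence some set $W$ of $k+1$ vertices induces a connected subgraph of $G[U]+B$. Let
\[
X=W\cup\bigcup\{R_P: P\text{ is an $S$-class meeting }W\},
\]
so that $\abs X\le t$. We claim that $X$ is $S$-robust. Let $G[X]+B'$ be an $S$-flip. If $B'$ agrees with $B$ on $X\times X$, then $W$ induces a connected subgraph of it. Otherwise, for some classes $P,Q$ meeting $W$, the matrix $B'$ takes the value $\varepsilon+1$ where $B$ takes the value $\varepsilon$. Then by \eqref{eq:majority}, the vertex $v$ picked for this pair has at least $k$ neighbors in $G[X]+B'$. Either way, some component has more than $k$ vertices, as claimed.

Since $\abs{V(G)}\ge\beta_k^\rho(G)>\abs S+t$, we can enlarge $X$ to size exactly $t$.
\end{proof}

We can now put the three lemmas together.

\begin{proposition}\label{prop:rank}
For a positive integer $n$, let
\[
t=(k+1)(2k+1),\qquad m=(k+3)n+t,\qquad N=R\bigl(m;2^{\binom{2t}{2}}\bigr).
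\]
If $\beta_k^\rho(G)>tN+t2^{tN}$, then there is a connected graph $H'$ on $k+1$ vertices such that $G$ has a vertex-minor isomorphic to $nH'$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:robust}, we can successively choose disjoint sets $X_1,\ldots,X_N$ of size $t$ such that $X_j$ is $S_j$-robust, where $S_j=X_1\cup\cdots\cup X_{j-1}$. Fix an ordering of each $X_j$. Color each pair $i<j$ by $G[X_i\cup X_j]$, regarded as a graph on $[2t]$ by listing $X_i$ and then $X_j$. Ramsey's theorem gives a monochromatic set $I$ of size $m$. As $m\ge3$, the sets $X_i$ with $i\in I$ all induce the same ordered graph $H$, and their union induces $\Gamma_m(H,B)$ for some matrix $B$.

If $B$ is not symmetric, then by Lemma~\ref{lem:asymmetric} we can take $H'=K_{1,k}$.

Suppose that $B$ is symmetric. Take $i<j$ in $I$ and identify $H$ with $G[X_j]$. The column of $B$ indexed by $y\in X_j$ records the neighbors of $y$ in $X_i$, and $X_i\subseteq S_j$. So two vertices of $X_j$ in the same $S_j$-class have equal columns in $B$, and by symmetry they have equal rows. Therefore $H+B$ is an $S_j$-flip of $G[X_j]$. Since $X_j$ is $S_j$-robust, $H+B$ has a connected induced subgraph $H'$ on $k+1$ vertices. By Lemma~\ref{lem:symmetric} with $r=t$, the graph $G$ has a vertex-minor isomorphic to $n(H+B)$, and hence one isomorphic to $nH'$.
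\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The forward direction follows from Lemma~\ref{lem:lower}. For the converse, there are finitely many connected graphs $H$ on $k+1$ vertices up to isomorphism, and $\cC$ is an ideal, so a single $n$ satisfies $nH\notin\cC$ for all of them. Proposition~\ref{prop:rank} then bounds $\beta_k^\rho$ on $\cC$.
\end{proof}

For fixed $k$ we have $N=2^{O(n)}$, so the bound in Proposition~\ref{prop:rank} is $2^{2^{O(n)}}$.

\section{Vertex $k$-scattered subgraph ideals}\label{sec:vertex}

The same plan proves Theorem~\ref{thm:vertex}. Call $(H,A)$ a \emph{$k$-pair} if $H$ is a connected graph with $k+1$ edges, $A\subsetneq V(H)$ is independent in $H$, and $H-A$ is connected. The next lemma takes the place of Lemma~\ref{lem:robust}.

\begin{lemma}\label{lem:piece}
If $S\subseteq V(G)$ and $\beta_k^\kappa(G)>\abs S$, then $G$ has a subgraph $F$ such that $(F,A)$ is a $k$-pair for every $A\subseteq S\cap V(F)$.
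\end{lemma}
\begin{proof}
For a component $C$ of $G-S$, let $E_C$ be the set of edges of $G$ with an end in $C$. Partition $E(G)$ into the nonempty sets $E_C$ and singletons. Only vertices of $S$ can meet two parts, so $\abs{E_C}>k$ for some $C$.

Start with $F$ a single vertex of $C$, and repeatedly add a new edge of $G$ having an end in $V(F)\setminus S$. This is possible as long as $E(F)\ne E_C$, so we may stop at $k+1$ edges. Then $F-S$ is nonempty and connected, $S\cap V(F)$ is independent in $F$, and each of its vertices is adjacent in $F$ to a vertex of $F-S$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $(H,A)$ be a $k$-pair, and partition $E(nH/A)$ into parts of size at most $k$. Every edge of $H$ meets the connected graph $H-A$, so each copy of $H-A$ has a vertex incident with edges from two different parts. A uniformly random union of parts contains exactly one of these two edges with probability $1/2$. Thus $\beta_k^\kappa(nH/A)\ge n/2$, which gives the forward direction.

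For the converse, there are finitely many $k$-pairs up to isomorphism. So it suffices to show, for each $n$, that every graph $G$ with $\beta_k^\kappa(G)$ large enough contains $nH/A$ as a subgraph for some $k$-pair $(H,A)$.

If $\beta_k^\kappa(G)>(k+2)N$, then we can successively choose $F_1,\ldots,F_N$ by applying Lemma~\ref{lem:piece} to $S_j=\bigcup_{i<j}V(F_i)$. List the at most $k+2$ vertices of $F_i$ as $v_{i,1},v_{i,2},\ldots$. Color each pair $i<j$ by the labeled graphs $F_i$ and $F_j$ together with the set $\{(p,q):v_{i,p}=v_{j,q}\}$. The number $c$ of possible colors depends only on $k$. Taking $N=R(n+2;c)$, we get a monochromatic set $I$ of size $n+2\ge3$.

The graphs $F_i$ with $i\in I$ are copies of one labeled graph $H$. Take $h<i<j$ in $I$. If $(p,q)$ belongs to the set recorded in the common color, then $v_{i,p}=v_{j,q}=v_{h,p}=v_{i,q}$, so $p=q$. Hence these copies share each vertex of a fixed set $A\subseteq V(H)$ and are otherwise disjoint. The copy of $A$ in $F_j$ lies in $S_j$, so $(H,A)$ is a $k$-pair, and any $n$ of the copies form $nH/A$.
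\end{proof}

\section{Edge and matching $k$-scattered subgraph ideals}\label{sec:edge}

For the two remaining parameters, one maximal packing is enough.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The condition on trees is necessary in both statements by Lemma~\ref{lem:lower}. In a partition of $V(K_{1,n})$ into parts of size at most $k$, more than $n-k$ edges leave the part containing the center. So an edge $k$-scattered class also omits some star.

Conversely, choose $n$ such that $nT\notin\cC$ for every tree $T$ on $k+1$ vertices, and let $\tau$ be the number of these trees up to isomorphism. In a graph $G\in\cC$, take a maximal family of vertex-disjoint subgraphs that are trees on $k+1$ vertices, and let $S$ be the set of their vertices. Then $\abs S\le(k+1)(n-1)\tau$, and each component of $G-S$ has at most $k$ vertices. Partition $V(G)$ into these components and singletons. Every edge between different parts meets $S$, so $\beta_k^\nu(G)\le\abs S$. If moreover $K_{1,d}\notin\cC$, then all degrees in $G$ are less than $d$, and $\beta_k^\eta(G)\le(d-1)\abs S$.
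\end{proof}

\end{document}
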